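# OPTIMAL NETWORKS UNDER SIMULTANEOUS RANDOM AND TARGETED ATTACKS, AND WHEN THEY ARE SCALE-FREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network with mean connectivity $\mu$ and minimum connectivity $m$ is attacked by an opponent who knows all of its links. Each remaining node then survives with probability $1/c$. We optimize the network over all graphs. The largest fraction of attacked nodes that a giant component can withstand is $\frac{\mu-m}{4c}\,[1-\Theta(c^{-1/2})]$. For large $c$ this exceeds the tolerance of every uncorrelated network, including the two-peak optimum, by at least the factor $\mu/(\mu-m)$. If $c$ is large but known only up to a factor $R>4$, the best share of the optimum that one network can guarantee is asymptotically $2/[3+\ln(R/4)]$. Every network attaining it has $P(k)\propto k^{-2}$ over an explicit range of degrees. Two-peak networks guarantee only $4R/(1+R)^2$.

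## 1. Introduction

Scale-free networks withstand random failures well, yet break down quickly when their hubs are removed [1,2]. Liu, Wang and Dang [3] asked how to resist both kinds of damage at a fixed mean connectivity $\mu=\langle k\rangle$. They maximized the sum $p_c^{\rm total}=p_c^{\rm rand}+p_c^{\rm target}$ numerically over randomly wired power laws. The best minimum connectivity was $m=1$ for $\mu=3$, while a larger $m$ was better for larger $\mu$.

Other studies have enlarged the class of designs. Among uncorrelated networks, degree distributions with two or three peaks are optimal [4,5]. For simultaneous attacks, Tanizawa *et al.* [6] found that two peaks outperform power laws, even when the mixture of attacks is not known exactly. Degree-dependent removal costs were treated in [7]. Correlations bring further gains, through onion structures [8], layers of random regular graphs [9] and optimized block models [10]. These optima refer to a restricted ensemble or to a numerical search, and to attacks guided by degrees or block labels.

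Two questions remain. What is the optimum over all networks, when the attacker may choose any nodes? And what should be built when the level of random failure is unknown?

Fix an integer $m\ge1$ and a number $\mu>m$. A *network* is a sequence of simple graphs on $N\to\infty$ nodes with minimum degree at least $m$, mean degree at most $\mu+o(1)$, and a limiting degree distribution $P$. The last condition always holds along a subsequence. Thus
$$\sum_k(k-m)P(k)\le\mu-m. \tag{1}$$
The attacker deletes a set $A_N$ of nodes. Every other node then fails independently with probability $p^{\rm rand}=1-1/c$, where $c\ge1$. The network *collapses* if its largest remaining component has $o(N)$ nodes in probability.

The *tolerance* $a(c)$ is the infimum of $\limsup|A_N|/N$ over all attacks that cause collapse. It is the critical value of $p^{\rm target}$ when both kinds of damage act together. Let $V(c)$ be the supremum of $a(c)$ over all networks. The limit $N\to\infty$ is always taken first, and constants in $O(\cdot)$ depend only on $\mu$ and $m$.

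Section 2 constructs networks that resist every attack. Section 3 constructs attacks that work on every network. Section 4 combines the two to answer both questions (Theorems 1 and 2), and then returns to the guideline of [3].

## 2. Optimal Wiring for Random Failures

We use the layered construction of Tanizawa, Havlin and Stanley [9], in which nodes of equal degree form a random regular graph. We need to bound its tolerance against arbitrary attacks.

Fix $k\ge3$. With probability tending to one, a random $k$-regular graph on $n$ nodes has the following properties.

(a) Its least adjacency eigenvalue is at least $-2\sqrt k$.

(b) For each $L$, it has $o(n)$ cycles of length at most $L$.

(c) For each $\eta>0$ there is $\delta>0$ such that every set of $t\le\delta n$ nodes spans at most $(1+\eta)t$ links.

Property (a) follows from Friedman's bound $2\sqrt{k-1}+o(1)$ on the absolute values of the nontrivial eigenvalues [11]. Property (b) holds because the expected number of such cycles is bounded. Property (c) is standard (see [12]): in the pairing model the expected number of violating $t$-sets is at most $(en/t)^t2^{kt}(2t/n)^{(1+\eta)t}$, and these terms sum to $o(1)$ for small $\delta$. By a diagonal argument we fix a sequence of graphs with all three properties.

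Suppose that an attack removes at most a fraction $b<(k-1-c)/(k+2\sqrt k)$ of this graph. We show in three steps that it does not collapse.

**Step 1: a dense part remains.** Let $sn$ nodes remain. Split their indicator vector into a constant vector and an orthogonal part. By (a), the graph they induce has mean degree at least
$$ks-2\sqrt k\,(1-s)\ \ge\ d_0:=k-(k+2\sqrt k)\,b\ >\ c+1 .$$
Repeatedly delete nodes of degree at most one. This lowers neither the mean degree nor the number of links minus the number of nodes. The resulting graph $J$ therefore has degrees $d_v\ge2$, mean degree at least $d_0$, and at least $(d_0-2)(1-b)n/k$ nodes.

**Step 2: many nodes lie in large components.** Choose $c'$ with $c<c'<d_0-1$. On the directed links of $J$ put $\theta_0=1/c'$ and
$$\theta_{L+1}(u\to v)=\frac1{c'}\Big[1-\prod_{w\sim v,\ w\ne u}\big(1-\theta_L(v\to w)\big)\Big].$$
Then $0<\theta_{L+1}\le\theta_L$. Where $J$ is locally a tree, $\theta_L(u\to v)$ is the probability, at failure level $c'$, that $v$ starts a surviving path of $L$ links avoiding $u$.

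Let $\sigma$ be the sum of the $d_v-1$ values $\theta_L(v\to w)$. The bracket is at least $1-e^{-\sigma}\ge\sigma e^{-\sigma}$. Also, $\sigma$ is at least $d_v-1$ times the geometric mean of these values. Take logarithms and average over all directed links, as in the irregular Moore bound [13]. Each link $v\to w$ has $d_v-1$ predecessors, so
$$\langle\ln\theta_{L+1}\rangle\ge-\ln c'+\langle\ln(d_v-1)\rangle+\langle\ln\theta_L\rangle-k\langle\theta_L\rangle .$$
The function $d\ln(d-1)$ is convex for $d\ge2$, which gives $\langle\ln(d_v-1)\rangle\ge\ln(d_0-1)$. Since $\theta_{L+1}\le\theta_L$,
$$\langle\theta_L\rangle\ge\frac1k\ln\frac{d_0-1}{c'}>0\qquad\text{for all }L.$$
By (b), there is therefore a constant $\gamma>0$, independent of $L$, such that at level $c'$ the expected number of nodes of $J$ in components larger than $L$ is at least $(\gamma-o(1))n$.

**Step 3: collapse would contradict Step 2.** Suppose that $J$ collapses at level $c$, and fix $\eta>0$. With high probability, (c) then applies to every surviving component. So a component of size $t$ is a spanning tree with at most $\eta t+1$ extra links. At most $\eta n$ components are larger than $1/\eta$, and by (b) only $o(n)$ smaller ones contain a cycle. For large $n$ the surviving graph is thus a forest with at most $3\eta n$ extra links.

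Root each tree, and pass to level $c'$ by keeping each node with probability $r=c/c'<1$. The forest splits into pieces. A node in a component larger than $L$ falls into one of three cases.

- Its $\ell$ nearest ancestors are all kept. This has probability at most $r^\ell$.
- It is within distance $\ell$ of the top of a piece larger than $L$. There are at most $(k+1)^\ell n/L$ such nodes.
- It lies in a piece of size at most $L$ that touches an extra link. There are at most $6\eta Ln$ such nodes.

Hence $\gamma\le r^\ell+(k+1)^\ell/L+6\eta L$. Choosing first $\ell$, then $L$, then $\eta$ gives a contradiction.

Now take a distribution $P$ on $k\ge m$ that satisfies (1). Its *layered network* has one $k$-regular layer of $(P(k)+o(1))N$ nodes for each $k$, chosen as above when $k\ge3$. The degrees are cut off at a slowly growing value, and the $o(N)$ leftover nodes receive degree $m$. For $m\ge2$, adding $o(N)$ links makes the network connected, and this cannot lower its tolerance. Collapse of the network requires collapse of each layer. Steps 1–3 apply along any subsequence, so we obtain the following.

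**Proposition 1.** *For every $c\ge1$ the layered network satisfies*
$$a(c)\ge\sum_kP(k)\,\frac{(k-1-c)_+}{k+2\sqrt k}. \tag{2}$$

## 3. Breakdown under an Informed Attack

### 3.1. A criterion for collapse

We count paths with weights, as in non-backtracking bounds on percolation [14]. Let $H$ have maximum degree at most $D$. For a directed link $(u,v)$, let $W(u,v)$ be the set of neighbors of $v$ that are neither equal nor adjacent to $u$. Suppose that positive weights $f$ on the directed links, with $\max f\le2\min f$, and numbers $\pi_v\in[0,1]$ satisfy
$$\pi_v\sum_{w\in W(u,v)}f(v,w)\le c\,f(u,v)\qquad\text{for all }(u,v). \tag{3}$$
Let the attacker spare each node $v$ independently with probability $(1-\varepsilon)\pi_v$.

A node $v_0$ in a surviving component larger than $(D+1)^L$ starts a shortest path $v_0,\dots,v_{L+1}$ of that component. On such a path $v_{i+1}\in W(v_{i-1},v_i)$. The probability of this event is at most
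$$\sum_{\rm paths}\frac{f(v_L,v_{L+1})}{\min f}\prod_{i=1}^L\frac{(1-\varepsilon)\pi_{v_i}}{c}\le2D(1-\varepsilon)^L,$$
where (3) is applied $L$ times, starting from the far end. Since $L$ is arbitrary, the expected size of the largest component is $o(N)$. The bound is uniform, so $f$ and $\pi$ may themselves be random.

By Markov's inequality, some outcome of this random attack causes collapse and exceeds its mean size by at most $\varepsilon N$. Letting $\varepsilon\to0$, we may therefore charge the attacker $\mathbb E(1-\pi_v)$ for each node $v$.

### 3.2. An attack that uses only degrees

Let $k_v$ be the degree of $v$ in the network. Delete the nodes with $k_v>D$. On the rest take $f=1$ and $\pi_v=\min\{1,c/(k_v-1)\}$, with $\pi_v=1$ if $k_v=1$. Then (3) holds, and letting $D\to\infty$ gives the following.

**Proposition 2.** *Every network satisfies*
$$a(c)\le\sum_{k\ge2}P(k)\,\frac{(k-1-c)_+}{k-1}. \tag{4}$$

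This rule is the percolation version of the proportional immunization of Pastor-Satorras and Vespignani [15], who derived the analogous sum in mean-field theory. A related rule for the contact process on general graphs appears in [16]. The important point here is that the terms of (2) and (4) agree up to a factor $1+O(k^{-1/2})$.

### 3.3. An attack that uses the wiring

An informed attacker can always gain a further relative amount of order $c^{-1/2}$. Where triangles are rare, it can arrange that spared nodes tend to have deleted neighbors. Where triangles are common, they already obstruct percolation. The weights below exploit both effects. The Gaussian variables are adapted from the max-cut construction of Carlson *et al.* [17].

Let $c\ge2m$ and $D=5c$. Delete all nodes with $k_v>D$, and call the rest $H$, with degrees $d_v\le k_v$. For a link $uv$ of $H$, let $z_{uv}\in[0,1]$ be the number of common neighbors of $u$ and $v$ in $H$, divided by $D$. With independent standard Gaussian variables $g_v,g'_v$, put
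$$X_v=g_v-\frac1{\sqrt D}\sum_{u\sim v}g_u+\sqrt{1-\frac{d_v}D}\;g'_v,\qquad y_v=1+\frac{\operatorname{sign}X_v}{20}.$$
Set $\beta=1/400$ and
$$f(u,v)=y_v(1-\beta z_{uv}),\qquad F_v=\sum_{w\sim v}f(v,w),\qquad\pi_v=\min\{1,\,cy_v/F_v\},$$
with $\pi_v=1$ at isolated nodes.

We have $0.9\le f\le1.05$ and $F_v\le1.05D$. Omitting the common neighbors of $u$ and $v$ gives
$$\sum_{w\in W(u,v)}f(v,w)\le F_v-0.9Dz_{uv}\le F_v(1-\beta z_{uv}),$$
so (3) holds.

Each $X_v$ has variance 2. For a link $vw$, the correlation of $X_v$ and $X_w$ is $r=z_{vw}/2-D^{-1/2}$. The mean product of their signs is $\frac2\pi\arcsin r$. This is at most $2r/\pi$ for $r\le0$, and at most $r$ for $r\ge0$. Hence
$$\mathbb E[y_vy_w]\le1-\tau+\tfrac12\beta z_{vw},\qquad\tau:=\frac{2\beta}{\pi\sqrt D}\in\Big[\frac1{1500\sqrt c},\frac19\Big].$$
Multiplying by $1-\beta z_{vw}$ gives $\mathbb E[y_vf(v,w)]\le1-\tau$, whatever the value of $z_{vw}$. For $d_v\ge1$, the Cauchy–Schwarz inequality now yields
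$$\mathbb E\frac{y_v}{F_v}\ge\frac{(\mathbb Ey_v)^2}{\mathbb E[y_vF_v]}\ge\frac1{(1-\tau)d_v}.$$
Moreover, $0.9/d_v\le y_v/F_v\le9/(8d_v)$ always holds. The charge for a node is thus bounded as follows.

(i) If $d_v\le0.9c$, it is zero.

(ii) If $0.9c<d_v<9c/8$, it is at most $1/5\le2d_v/(9c)$.

(iii) If $d_v\ge9c/8$, then $\pi_v=cy_v/F_v$. The charge is at most $1-\frac c{(1-\tau)d_v}\le\frac{(1-\tau)d_v}{4c}$, because $1-1/x\le x/4$ for $x>0$.

(iv) If the node was deleted at the start, it is $1\le k_v/(5c)$.

In every case the charge is at most $(1-\tau)k_v/(4c)$. Only nodes with $k_v>0.9c$ are charged, and for them $k_v\le(k_v-m)/(1-\frac{10m}{9c})$. Summing over the nodes gives the following.

**Proposition 3.** *For $c\ge2m$, every network satisfies*
$$a(c)\le\frac{\mu-m}{4c}\cdot\frac{1-1/(1500\sqrt c)}{1-10m/(9c)}. \tag{5}$$

## 4. Optimization of Robustness over All Networks

### 4.1. Known failure level

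Let $c\ge\max\{2m,\mu/2\}$ and $K=\lceil2c\rceil+1$. Give degree $K$ to a fraction $(\mu-m)/(K-m)$ of the nodes, and degree $m$ to the others. By (2), the layered network has
$$a(c)\ge\frac{(\mu-m)\,c}{K^2(1+2/\sqrt K)}\ge\frac{\mu-m}{4c}\,\Gamma(c),\qquad\Gamma(c):=\frac1{(1+1/c)^2(1+\sqrt{2/c})}.$$
Together with (5), this answers the first question.

**Theorem 1.** *Over all networks and against all attacks,*
$$1-\frac{\sqrt2}{\sqrt c}-O(c^{-1})\ \le\ \frac{4c\,V(c)}{\mu-m}\ \le\ 1-\frac1{1500\sqrt c}+O(c^{-1}).$$

We compare this with uncorrelated networks, that is, configuration models of mean degree $\mu$. If nodes of degree $k$ survive with probability $q_k$, such a network has no giant component when $\sum_kk(k-1)q_kP(k)<\mu$ [18]. Take $q_k=c^{-1}\min\{1,c'/(k-1)\}$. For $k\ge m$,
$$k\min\{k-1,c'\}\le m(m-1)+(k-m)(c'+m).$$
So collapse occurs for some $c'=c\mu/(\mu-m)-O(1)$.

This attack removes a fraction $(1-c'/(k-1))_+\le(k-m)/[4(c'-m)]$ of the nodes of degree $k$. Removing the same total number of nodes in decreasing order of degree only lowers the sum above. Thus every uncorrelated network has
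$$a(c)\le\frac{\mu-m}{\mu}\cdot\frac{\mu-m}{4c}\,\big(1+O(c^{-1})\big), \tag{6}$$
even against the simple attack on the highest degrees. This covers the ensembles of [3–6]. For $\mu=3$ and $m=2$, the layered design is asymptotically at least three times as tolerant as any of them, although it faces a stronger attacker.

### 4.2. Unknown failure level

No network can be close to optimal at all failure levels. Integrating (4) and using (1) gives the sum rule
$$\int_m^\infty a(c)\,dc\le\frac{\mu-m}2,$$
whereas the integral of $V$ diverges. By (2), a single hub layer with $K\to\infty$ shows that the constant $1/2$ is sharp.

Suppose then that the designer knows only that $c_0\le c\le Rc_0$, where $c_0$ is large. Define the *efficiency* of a network as
$$E=\inf_{c_0\le c\le Rc_0}\frac{a(c)}{V(c)} .$$

**Reduction to a linear program.** Describe how the spare links are distributed over degrees by the measure
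$$\nu=\sum_k\frac{(k-m)P(k)}{\mu-m}\,\delta_{(k-1)/c_0}.$$
By (1) its mass is at most one. For any such measure put
$$h_\nu(t)=\int\frac{(x-t)_+}{x^2}\,\nu(dx),\qquad e(\nu)=\min_{1\le t\le R}4t\,h_\nu(t).$$
For $k-1>c_0$ we have $k-m\ge(k-1)(1-m/c_0)$. So (4) gives $a(c_0t)\le(\mu-m)h_\nu(t)/(c_0-m)$ for $t\ge1$. By Theorem 1,
$$E\le\big(1+O(c_0^{-1/2})\big)\,e(\nu). \tag{7}$$

Conversely, let $\nu$ be any probability measure on $[2,\infty)$, and put $k(x)=\lceil c_0x\rceil+1$. For $k>m$ define
$$P(k)=\frac{\mu-m}{k-m}\,\nu\{x:k(x)=k\},$$
and give degree $m$ to the remaining nodes. For $c_0\ge\mu$ this is a distribution with mean $\mu$. Since $c_0x+1\le k(x)\le c_0x(1+1/c_0)$, inequality (2) gives $a(c_0t)\ge\Gamma(c_0)(\mu-m)h_\nu(t)/c_0$ for its layered network. Hence
$$E\ge\big(1-O(c_0^{-1/2})\big)\,e(\nu). \tag{8}$$
Both estimates are uniform in $R$. It remains to maximize $e(\nu)$.

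**Solution.** Table 1 gives the optimizer $\nu_R$, its value $1/\rho$, and a dual measure $\omega$ on $[1,R]$.

**Table 1.** Optimal designs for the uncertainty ratio $R$.

| Range | $\rho$ | $\nu_R$ | $\omega$ |
|---|---|---|---|
| $1\le R\le3$ | $\frac{(1+R)^2}{4R}$ | $\delta_{1+R}$ | $\frac{1+R}2(\delta_1+\delta_R)$ |
| $3\le R\le4$ | $2-\frac2R$ | $\frac{(R-3)\delta_2+(R-1)\delta_{2R-2}}{2R-4}$ | $2\delta_1+(2R-4)\delta_R$ |
| $R\ge4$ | $\frac{3+\ln(R/4)}2$ | $\frac1{4\rho}\big[\delta_2+\frac{2\,dx}x\mathbf 1_{(2,R/2)}+\frac12\delta_{R/2}+\frac92\delta_{3R/2}\big]$ | $2\delta_1+\mathbf 1_{(2,R/2)}dt+R\delta_R$ |

In each row $\nu_R$ has mass one and $\int t^{-1}\omega(dt)=2\rho$.

For the upper bound, let $\varphi(x)=\int(x-t)_+\,\omega(dt)$. We claim that $\varphi(x)\le x^2/2$.

- In the first row, $\varphi(x)\le2(x-1)_+$ for $x\le R$. For $x\ge R$, $\varphi$ is the tangent to $x^2/2$ at $1+R$.
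- In the second row, $\varphi$ is the maximum of zero and the tangents at $2$ and $2R-2$.
- In the third row, $\varphi$ equals $2(x-1)_+$ on $[0,2]$ and $x^2/2$ on $[2,R/2]$. It then follows the tangent at $R/2$ up to $x=R$, and the tangent at $3R/2$ after that.

This proves the claim. For every $\nu$ of mass at most one it follows that
$$\frac{\rho\,e(\nu)}2=\int\frac{e(\nu)}{4t}\,\omega(dt)\le\int h_\nu\,d\omega=\int\frac{\varphi(x)}{x^2}\,\nu(dx)\le\frac12, \tag{9}$$
so $e(\nu)\le1/\rho$.

For the lower bound, let $h=4\rho\,h_{\nu_R}$. Direct substitution gives $h(1)=1$ and $h(R)=1/R$ in all three rows. In the second row $h(2)=2/R\ge1/2$. In the third row $h(t)=1/t$ on $[2,R/2]$. Between these points $h$ is linear, while $1/t$ is convex. So $h(t)\ge1/t$ on $[1,R]$, and $e(\nu_R)=1/\rho$.

**Uniqueness.** Equality in (9) forces $\nu$ to have mass one and to be carried by the points $x>0$ with $\varphi(x)=x^2/2$. It also forces $4\rho t\,h_\nu(t)=1$ on the support of $\omega$.

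For $R\le4$ there are at most two such points $x$, and $h_\nu(R)$ and $h_\nu(1)$ fix their masses. For $R>4$, the function $h_\nu$ is prescribed on $\{1\}\cup[2,R/2]\cup\{R\}$. It is linear on $[0,2]$ and on $[R/2,3R/2]$, and it vanishes beyond $3R/2$. This determines $h_\nu$, and hence $\nu=x^2h_\nu''$.

Finally, measures of mass at most one on $[0,\infty]$ form a weakly compact set. The functional $e$ is continuous on this set, because its kernel is continuous and vanishes at $x=\infty$. So $e(\nu)\to1/\rho$ implies $\nu\to\nu_R$. With (7) and (8), this answers the second question.

**Theorem 2.** *Uniformly in $R\ge1$, the supremum of the efficiency over all networks is*
$$\frac{1+O(c_0^{-1/2})}{\rho},$$
*with $\rho$ as in Table 1. For fixed $R$ and $c_0\to\infty$, every family of networks with $E\to1/\rho$ has $\nu\to\nu_R$ weakly. In particular, for $R>4$ and $2<x_1<x_2<R/2$,*
$$\sum_{x_1c_0\le k\le x_2c_0}(k-m)P(k)\ \longrightarrow\ \frac{\mu-m}{2\rho}\ln\frac{x_2}{x_1}.$$
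*In this averaged sense, $P(k)\simeq\frac{\mu-m}{2\rho}\,k^{-2}$ for $2c_0<k<Rc_0/2$.*

We draw three conclusions for $c_0\to\infty$.

**(1)** One hub degree is optimal for $R\le3$, and two are needed for $3<R\le4$. For $R>4$ a power law is necessary.

**(2)** A network with a single degree above $m$ has efficiency at most $4R/(1+R)^2$, however it is wired. Indeed, $e(\delta_x)$ is the smaller of $4(x-1)_+/x^2$ and $4R(x-R)_+/x^2$, and this is largest at $x=1+R$. For $R=100$ this bound is about $0.04$, whereas the scale-free design achieves about $0.32$.

**(3)** A network with $j$ distinct degrees above $m$ has efficiency at most $4R^{-1/(j+1)}$. To see this, divide $[1,R]$ into $j+1$ intervals of equal ratio. One of them has no atom of $\nu$ in its interior. Evaluate $4t\,h_\nu(t)$ at its left endpoint. So no fixed number of peaks achieves the optimal logarithmic decay in $R$.

### 4.3. The role of the minimum connectivity

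We return to the family of [3], $P_m(k)=A_mk^{-\alpha_m}$ for $k\ge m$, where $\alpha_m>2$ is fixed by the mean $\mu$. Discarding the degree $m$ raises the mean, so $\alpha_{m+1}>\alpha_m$.

In this paragraph and the next three, let the attacker use the best rule whose deletion probability depends only on the degree. The bound (4) was proved with such a rule. The layered network attains it, because by [18] a $k$-regular layer with $k\ge3$ and survival probability $q$ has a giant component when $q(k-1)>1$. That network also has $p_c^{\rm rand}=1$, since its degrees are unbounded. Taking $c=1$, the maximum of $p_c^{\rm total}$ over all wirings is exactly
$$T(m)=1+\sum_{k\ge2}P_m(k)\,g(k),\qquad g(k)=\frac{k-2}{k-1}.$$

Let $m\ge2$ and $m+1<\mu$. The difference $P_m-P_{m+1}$ has sign pattern $+,-,+$, total mass zero and first moment zero. Subtract from the strictly concave function $g$ its chord through the two sign changes. The result has the opposite sign pattern, so $T(m+1)>T(m)$.

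To compare $m=1$ with $m=2$, set $g(1)=0$. Then $g$ is nondecreasing, so its mean decreases as the exponent increases. Since $\alpha_1>2$,
$$T(1)-1<\frac1{\zeta(2)}\sum_{k\ge2}\frac{g(k)}{k^2}=2-\frac{18}{\pi^2}<0.177 .$$

For $m=2$ and exponent $7/2$, the values $\zeta(5/2)=1.34148\ldots$ and $\zeta(7/2)=1.12673\ldots$ give a mean below $2.7$. The probabilities of $k\ge3$, $k\ge4$ and $k\ge5$ then exceed $0.302$, $0.133$ and $0.072$. So for $\mu\ge3$ we have $\alpha_2<7/2$, and
$$T(2)-1>\frac{0.302}2+\frac{0.133}6+\frac{0.072}{12}>0.179 .$$

This gives two conclusions.

**(1)** Against degree-based attacks, the optimal total threshold increases strictly with $m$ on $1\le m<\mu$, for every $\mu\ge3$. The exception found in [3] at $\mu=3$ disappears once the wiring is optimized.

**(2)** The order is reversed under heavy simultaneous failures. By (2) and (4), the best wiring of $P_m$ against arbitrary attacks has
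$$a(c)\sim\frac{A_m\,c^{1-\alpha_m}}{\alpha_m(\alpha_m-1)}\qquad(c\to\infty).$$
A smaller $m$ is then better. Every such power law still falls short of $V(c)$ by a power of $c$.

## 5. Discussion and Summary

We have optimized robustness to simultaneous targeted attack and random failure over all graphs and all attacks, in the regime of heavy failures. If the failure level is known, the spare links should form an expander on hubs of degree about $2c$. Theorem 1 gives the resulting optimum and the exact order of its first correction. If the level is uncertain by more than a factor of four, the spare links should be spread evenly over the logarithm of the degree, with extra weight at the ends of the range. This is a scale-free network of exponent 2. Earlier comparisons favored two peaks over power laws [5,6]. Theorem 2 shows that the opposite holds when a design is judged by its worst performance relative to the optimum.

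The results have three limits. As in [3], robustness means that a giant component exists, and its size is not optimized. The attacker does not see the random failures in advance. Finally, against arbitrary attacks our bounds hold at finite $c$ but meet only as $c\to\infty$, and we have not determined the coefficient of $c^{-1/2}$. At $c=1$ the problem becomes graph fragmentability, for which sharper bounds are known [19,20].
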